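\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf P}
\newcommand{\GG}{\mathbf G}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\pc}{\widetilde{\mathcal C}}
\newcommand{\tC}{\widetilde C}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{An elementary proof of the unirationality of $\cX_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farkas and Verra proved that the universal family of principally polarized
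abelian fivefolds is unirational. We give a short proof of their theorem, in its
strong form for Prym curves with five marked points. It replaces the theory of
determinantal representations by linear algebra on three explicit forms of
bidegree $(2,2)$.
\end{abstract}
\maketitle

The moduli space $\cA_5$ of principally polarized complex abelian fivefolds is
dominated, through the Prym map, by the moduli space $\cR_6$ of connected \'etale
double covers $\tC\to C$ of curves of genus $6$. The unirationality of $\cR_6$,
and with it that of $\cA_5$, goes back to \cite{Don}, \cite{MM} and \cite{Ve1}.
For the universal abelian variety $\cX_g\to\cA_g$, unirationality was obtained by
Verra \cite{Ve2} when $g=4$ and by Farkas and Verra \cite{FV} when $g=5$. Our
purpose is to give a simpler proof of the last result.

\begin{theorem}[Farkas--Verra]\label{main}
There exists a dominant rational map $\PP^{20}\dashrightarrow\cX_5$.
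\end{theorem}

Let $\pc\to\cR_6$ be the universal curve with fibres $\tC$, and let $\pc^5$ be its
fifth fibre power. We regard these spaces as stacks; every map to them below is
given by an actual family. As in \cite{FV}, Theorem \ref{main} follows by means
of an Abel--Prym map from a stronger statement.

\begin{theorem}[Farkas--Verra]\label{pointed}
There exists a dominant rational map $\PP^{20}\dashrightarrow\pc^5$.
\end{theorem}

The parametrization we use is the one discovered in \cite{FV}. Choose points
$u_1,\ldots,u_4\in\PP^2$, no three on a line. Let $W$ be the vector space of forms
$Q(x,y)$ of bidegree $(2,2)$ on $\PP^2\times\PP^2$ that are singular at the four
points $w_i:=(u_i,u_i)$. For general $Q\in W$, the conic $Q(x,\cdot)$ breaks into
two lines when $x$ lies on a certain $4$-nodal sextic, and these lines form a
double cover $\tC_Q$ of the normalization $C_Q$ of the sextic. The lines
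$\{o\}\times\ell$ in $\PP^2\times\PP^2$ are parametrized by
$\GG:=\PP^2\times(\PP^2)^\vee$, and the precise form of Theorem \ref{pointed} is as
follows.

\begin{theorem}[Farkas--Verra]\label{structure}
One has $\PP(W)\cong\PP^{15}$, and $Q\mapsto[\tC_Q\to C_Q]$ defines a dominant
rational map $\PP(W)\dashrightarrow\cR_6$. Five general lines
$\{o_j\}\times\ell_j$ lie on exactly one member of $\PP(W)$, and this gives a
birational map
\[
\GG^5\dashrightarrow\PP(W)\times_{\cR_6}\pc^5 .
\]
\end{theorem}

The proof in \cite[\S1]{FV} starts from a general Prym curve and constructs $Q$.
The $2$-torsion bundle of the cover is descended to a bundle $\eta$ on a nodal
sextic $\Gamma$. The vanishing $H^0(\Gamma,\eta(1))=0$ is deduced from the
description of the ramification divisor of the Prym map in \cite{FGSMV}, and
Beauville's theorem \cite[Theorem B]{B3} then provides a symmetric resolution of
$\eta$. It remains to locate the singularities of the resulting threefold, to
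identify its cover by lines with the cover defined by $\eta$, and to use the
irreducibility of the variety of $4$-nodal threefolds to bring the nodes to the
points $w_i$. The later papers \cite{LS} and \cite{Ve3} rely on \cite{FV} for this
parametrization, and we know of no other proof of Theorem \ref{main}.

Our argument needs none of these steps, because it never constructs $Q$ from a
cover. Since $\cR_6$ is irreducible, it is enough that the curve $C_Q$ be general
and that $\tC_Q$ be connected. Everything then comes down to three members of $W$,
written here in suitable coordinates, with sums over the cyclic permutations
$(i,j,k)$ of $(1,2,3)$:
\begin{gather*}
Q_1=\sum (x_j^2-x_k^2)\,y_i^2,\qquad Q_2=\sum (x_jy_k-x_ky_j)^2,\\
Q_3=\sum x_jx_k\,(y_i^2-y_jy_k).
\end{gather*}
The main observation is that the discriminant map is \'etale at the diagonal form
$Q_1$, so that $C_Q$ has general moduli. The form $Q_2$ supplies two open
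conditions which force $\tC_Q\to C_Q$ to be \'etale and connected. The form $Q_3$
is the only member of $\PP(W)$ through five suitable lines; this justifies the
count of conditions $15=5\cdot3$ made in \cite{FV}.

Beyond textbook material we use two classical facts, both also used in \cite{FV}.
\begin{itemize}
\item[(A)] The sextic forms singular at $u_1,\ldots,u_4$ form a vector space $V$
of dimension $16$. A general one defines an integral curve whose only
singularities are ordinary nodes at the $u_i$, and a general curve of genus $6$ is
the normalization of such a sextic. See \cite[Chapter V]{ACGH} and \cite{SB}.
\item[(B)] The space $\cR_6$ is irreducible of dimension $15$, and the Prym map
$\cR_6\to\cA_5$ is dominant (Wirtinger). See \cite[\S6]{B1}.
\end{itemize}

Some further credit is due. Proving that a determinantal map is dominant by
computing its differential at one point is a standard device, used for instance in
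Schreyer's appendix to \cite{B3}. The threefold $Q_1=0$ is a birational model of
the Igusa quartic, and its conic bundle structure is studied in \cite[\S3]{CKS}.
Our use of the adjugate matrix comes from the classical theory of contact curves,
see \cite[\S4.1]{Dol}.

Section 1 treats the map to $\cR_6$. Section 2 treats the five lines and completes
the proofs of the three theorems. We do not revisit the enumerative part of
\cite{FV}, where the parametrization is applied to bound the slope of
$\overline{\cA}_6$ from below by $53/10$; according to the recent preprint
\cite{Wa}, that slope equals $7$.

\section{The discriminant map and Prym curves of genus $6$}

This section proves the first assertion of Theorem \ref{structure}. We write a
form of bidegree $(2,2)$ as $Q(x,y)={}^ty\,A_Q(x)\,y$, where $A_Q=(a_{jk})$ is a
symmetric $3\times3$ matrix of quadratic forms in $x$. Its \emph{discriminant} is
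the sextic form $\Delta(Q):=\det A_Q$. A singular point on a fourfold imposes five
linear conditions, hence
\begin{equation}\label{dim}
\dim W\geq 36-4\cdot5=16 .
\end{equation}

\begin{lemma}\label{sing}
If $Q\in W$, then $A_Q(u_i)\,u_i=0$ for all $i$, and $\Delta(Q)\in V$.
\end{lemma}

\begin{proof}
The vanishing of the $y$-derivatives of $Q$ at $w_i$ means that
$A_Q(u_i)\,u_i=0$. The vanishing of the $x$-derivatives means that $Q(\cdot,u_i)$
is singular at $u_i$. Thus, in coordinates with $u_i=(0,0,1)$, the entries
$a_{13}$ and $a_{23}$ vanish at $u_i$, and $a_{33}$ vanishes there to order at
least two. So every term of $\det A_Q$ vanishes at $u_i$ to order at least two.
\end{proof}

For the rest of this section we choose coordinates in which the $u_i$ are the
points $(\pm1,\pm1,1)$. The pencil $\Lambda$ of conics through them is spanned by
\[
f_1=x_2^2-x_3^2,\qquad f_2=x_3^2-x_1^2,\qquad f_3=x_1^2-x_2^2,
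\]
subject to the single relation $f_1+f_2+f_3=0$.

\begin{proposition}\label{etale}
One has $\dim W=16$, and the map $\Delta:W\to V$ is dominant.
\end{proposition}

\begin{proof}
The form
\[
Q_1:=f_1(x)y_1^2+f_2(x)y_2^2+f_3(x)y_3^2=f_2(x)f_1(y)-f_1(x)f_2(y)
\]
lies in $W$, as the second expression shows. By \eqref{dim} and (A), both
assertions follow if the differential of $\Delta$ at $Q_1$ is injective. Let
$B\in W$ be in its kernel and write $A_B=(b_{jk})$. Since $A_{Q_1}$ is diagonal,
this means that
\[
f_2f_3\,b_{11}+f_1f_3\,b_{22}+f_1f_2\,b_{33}=0 .
\]
The $f_k$ are pairwise coprime, so there are constants $c_k$ with
\[
b_{kk}=c_kf_k,\qquad c_1+c_2+c_3=0 .
\]
In particular $A_B(u_i)$ has zero diagonal. Write $u_i=(e_1,e_2,e_3)$ and put
$t_{jk}:=e_je_k\,b_{jk}(u_i)$. The equation $A_B(u_i)\,u_i=0$ becomes
\[
t_{12}+t_{13}=t_{12}+t_{23}=t_{13}+t_{23}=0,
\]
whence $A_B(u_i)=0$. So all entries of $A_B$ lie in $\Lambda$, and we can write
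\[
B=f_1(x)g_1(y)+f_2(x)g_2(y).
\]
The $x$-derivatives of $B$ vanish at $w_i$, while $df_1$ and $df_2$ are
independent at $u_i$. Hence $g_1(u_i)=g_2(u_i)=0$ for all $i$, that is,
$g_1,g_2\in\Lambda$. The members of $\Lambda$ are diagonal, so
$B=\sum c_kf_k(x)y_k^2$. Setting $y=u_1$ gives $\sum c_kf_k=0$. Thus the $c_k$ are
equal, and as their sum is zero, $B=0$.
\end{proof}

\begin{definition}\label{U}
Let $U\subset\PP(W)$ be the set of forms $Q$ such that:
\begin{itemize}
\item[(i)] $\Gamma_Q:=\{\Delta(Q)=0\}$ is an integral sextic whose only
singularities are ordinary nodes at $u_1,\ldots,u_4$;
\item[(ii)] $\rk A_Q(u_i)\geq2$ for $i=1,\ldots,4$;
\item[(iii)] there is no $y\in\PP^2$ for which $Q(\cdot,y)$ is identically zero.
\end{itemize}
\end{definition}

Each condition is open, the third because $\PP^2$ is complete. A general $Q$
satisfies (i) by Proposition \ref{etale} and (A). For the other two, consider
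\[
Q_2:=\sum_{j<k}(x_jy_k-x_ky_j)^2,\qquad A_{Q_2}(x)=({}^tx\,x)\,I-x\,{}^tx .
\]
This form is singular along the diagonal, so it lies in $W$. Its matrix has
eigenvalues $3,3,0$ at each $u_i$, which gives (ii). The matrix is nonzero for
every $x\neq0$, because $x\,{}^tx$ has rank one; since $Q_2$ is symmetric in $x$
and $y$, this gives (iii). Therefore $U$ is open and dense in $\PP(W)$.

Let $Q\in U$. At a point where $A_Q$ has rank at most one, all its $2\times2$
minors vanish, and hence so do the derivatives of $\Delta(Q)$. By (i) and (ii),
$A_Q$ therefore has rank exactly two at every point of $\Gamma_Q$. If
$\nu:C_Q\to\Gamma_Q$ is the normalization, then $C_Q$ has genus $6$, and
\[
\tC_Q:=\bigl\{(p,\ell)\in C_Q\times(\PP^2)^\vee:\
Q\text{ vanishes on }\{\nu(p)\}\times\ell\bigr\}
\]
is an \'etale double cover of $C_Q$. These covers form a smooth projective family
over $U$, since $C_Q$ is the strict transform of $\Gamma_Q$ in the blow-up of
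$\PP^2$ at the four fixed points $u_i$.

\begin{proposition}\label{connected}
The curve $\tC_Q$ is connected for every $Q\in U$.
\end{proposition}

\begin{proof}
Write $C=C_Q$, $\OO_C(1)=\nu^*\OO_{\PP^2}(1)$ and $\adj A_Q=(m_{jk})$; the $m_{jk}$
are quartic forms. Suppose that the cover splits. Then over the generic point of
$C$ the conic factors as $({}^ta\,y)({}^tb\,y)$, and the adjugate of its matrix is
$-\frac14(a\times b)\,{}^t(a\times b)$. So there is a vector $v=(v_1,v_2,v_3)$ of
rational sections of $\OO_C(2)$ with
\begin{equation}\label{square}
m_{jk}=v_jv_k\quad\text{on }C .
\end{equation}
Each $v_j$ is regular, because its square is.

By Riemann--Roch $h^0(C,\OO_C(2))=7$, so the quadratic forms in $x$ make up a
hyperplane of $H^0(C,\OO_C(2))$. A linear substitution $y\mapsto gy$ replaces $v$
by $(\det g)\,g^{-1}v$. After such a substitution we may therefore assume that
$v_1$ and $v_2$ are quadratic forms. For $j,k\leq2$, the quartic $m_{jk}-v_jv_k$
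then vanishes on the integral sextic $\Gamma_Q$, so it is zero. Jacobi's identity
gives
\[
a_{33}\det A_Q=m_{11}m_{22}-m_{12}^2=0 .
\]
Hence $a_{33}=Q(\cdot,(0,0,1))$ is identically zero, contrary to (iii).
\end{proof}

\begin{theorem}\label{r6}
The morphism $U\to\cR_6$ given by $Q\mapsto[\tC_Q\to C_Q]$ is dominant.
\end{theorem}

\begin{proof}
Its composition with $\cR_6\to\cM_6$ is dominant by Proposition \ref{etale} and
(A). So its image has dimension $15$, and $\cR_6$ is irreducible of that
dimension.
\end{proof}

\section{Conic bundles through five lines and the unirationality of $\cX_5$}

We now exhibit five lines that lie on a single member of $\PP(W)$, and deduce the
theorems of the Introduction.

\begin{proposition}\label{lines}
There are five lines $\{o_j\}\times\ell_j$ such that the forms in $W$ vanishing on
all of them are the multiples of one form $Q$, and moreover $\Delta(Q)\neq0$ and
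$Q(o_j,\cdot)\neq0$ for $j=1,\ldots,5$.
\end{proposition}

\begin{proof}
This time we take $u_1,u_2,u_3$ to be the coordinate points and $u_4=(1,1,1)$. Put
$s:=y_1+y_2+y_3$ and
\[
\ell:=\{s=0\},\qquad D:=\{x_2x_3+x_1x_3+x_1x_2=0\}.
\]
The line $\ell$ contains none of the $u_i$, and the smooth conic $D$ contains
$u_1,u_2,u_3$. Choose five other distinct points $o_j\in D$, and let $\ell_j:=\ell$
for all $j$.

Suppose that $B\in W$ vanishes on these five lines. By B\'ezout's theorem,
$B(\cdot,y)$ is a multiple of the equation of $D$ for every $y\in\ell$. For
$i\leq3$, the form $B(u_i,\cdot)$ therefore vanishes on $\ell$. It is also singular
at $u_i\notin\ell$, so it is zero. Consequently
\[
B=x_2x_3\,q_1(y)+x_1x_3\,q_2(y)+x_1x_2\,q_3(y),\qquad
q_1\equiv q_2\equiv q_3\pmod s .
\]
Conversely, any form of this shape vanishes on $D\times\ell$. Taking derivatives,
we see that it lies in $W$ if and only if
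\begin{equation}\label{cond}
\begin{gathered}
q_i(u_j)=0\quad\text{for }1\leq i\leq3,\ 1\leq j\leq4,\ i\neq j,\\
q_1+q_2+q_3\ \text{ is singular at }u_4 .
\end{gathered}
\end{equation}
One solution is
\[
Q_3:=x_2x_3(y_1^2-y_2y_3)+x_1x_3(y_2^2-y_1y_3)+x_1x_2(y_3^2-y_1y_2),
\]
for which $q_i-q_j=s\,(y_i-y_j)$ and
$q_1+q_2+q_3=\frac12\sum_{i<j}(y_i-y_j)^2$.

Now let $B$ be any solution and $\{i,j,k\}=\{1,2,3\}$. The linear form
$(q_i-q_j)/s$ vanishes at $u_k$ and $u_4$, so it equals $t_k(y_i-y_j)$ for a
constant $t_k$. Since the differences $q_1-q_2$, $q_2-q_3$, $q_3-q_1$ add up to
zero, $t_1=t_2=t_3=:t$. Thus $B-tQ_3$ is a solution with $q_1=q_2=q_3=:q$. By
\eqref{cond}, the quadratic form $q$ vanishes at $u_1,u_2,u_3$ and is singular at
$u_4$. It then vanishes on three distinct lines, so $q=0$ and $B=tQ_3$.

Finally, $\Delta(Q_3)\neq0$ because the conic over $x=(0,1,1)$ is
$y_1^2-y_2y_3$, which is smooth. The three forms $y_i^2-y_jy_k$ are linearly
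independent, so $Q_3(x,\cdot)$ is zero only for $x\in\{u_1,u_2,u_3\}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{structure} and \ref{pointed}]
The first assertion of Theorem \ref{structure} is contained in Proposition
\ref{etale} and Theorem \ref{r6}.

Let $\Omega\subset\GG^5$ be the set of $5$-tuples having the properties listed in
Proposition \ref{lines}. The first property says that the restriction map from the
$16$-dimensional space $W$ to the $15$-dimensional space
$\bigoplus_jH^0(\ell_j,\OO_{\ell_j}(2))$ is surjective. This is an open condition,
and where it holds the kernel defines a morphism to $\PP(W)$. The other properties
are then open as well. So $\Omega$ is a dense open subset of $\GG^5$, endowed with
a morphism $\kappa:\Omega\to\PP(W)$.

At a point of $\kappa^{-1}(Q)$, each $o_j$ lies on the curve $\Delta(Q)=0$, and
$\ell_j$ is one of the at most two lines in the conic $Q(o_j,\cdot)=0$. Hence the
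fibres of $\kappa$ have dimension at most $5$. As $\dim\Omega=20$, the map $\kappa$
is dominant.

Put $Z:=U\times_{\cR_6}\pc^5$. This variety is smooth and projective over $U$, with
connected fibres $(\tC_Q)^5$, so it is irreducible of dimension $20$. Consider the
dense open subset of $\kappa^{-1}(U)$ on which no $o_j$ is one of the $u_i$. There
each pair $(o_j,\ell_j)$ is a point of $\tC_Q$, where $Q$ is the value of $\kappa$,
and we obtain a morphism to $Z$. The forgetful map $Z\to\GG^5$ is a left inverse of
it. Since $\dim Z=\dim\GG^5$, both maps are birational. This proves Theorem
\ref{structure}. In particular $Z$ is rational, and it dominates $\pc^5$ by Theorem
\ref{r6}, which proves Theorem \ref{pointed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tC\to C$ be a point of $\cR_6$, with involution $\iota$ and Prym variety
$P=\mathrm{Im}(1-\iota^*)\subset\mathrm{Pic}^0(\tC)$. Consider the Abel--Prym map
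\[
\tC^5\longrightarrow P,\qquad
(p_1,\ldots,p_5)\longmapsto\OO_{\tC}\Bigl(2\sum_{j=1}^5(p_j-\iota p_j)\Bigr).
\]
It takes values in $P$ because $2(p-\iota p)=(1-\iota^*)(p-\iota p)$. Up to a
nonzero constant, its codifferential is the evaluation at $p_1,\ldots,p_5$ of the
$5$-dimensional space $H^0(\tC,\omega_{\tC})^-$ of anti-invariant forms. This is an
isomorphism for general points, so the map is surjective. The construction works
in families, and the Prym map is dominant by (B). We obtain a dominant morphism
$\pc^5\to\cX_5$, and conclude by Theorem \ref{pointed}.
\end{proof}

\begin{remark}
The proofs are now complete. We add that Wirtinger's theorem, quoted in (B), also
follows from Proposition \ref{etale}. Let $T$ be the space of bilinear forms
vanishing at $w_1,\ldots,w_4$, which is studied in \cite[\S2]{FV} and \cite{Ve3}. In
the coordinates of Section 1 it has the basis
\[
x_jy_k-x_ky_j\ \ (j<k),\qquad x_1y_1-x_3y_3,\qquad x_2y_2-x_3y_3 .
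\]
These five forms have independent differentials at $x=(1,0,0)$, $y=(0,1,0)$, so
multiplication embeds $\Sym^2T$ as a hyperplane in $W$. Choose $Q\in U$ outside
this hyperplane such that $d\Delta_Q$ is injective, and write $\tC\to C$ for its
cover.

The conics split over $\tC$, so $\adj A_Q=v\,{}^tv$ with
$v\in H^0(\tC,\OO_{\tC}(2))^{\oplus3}$. Necessarily $\iota^*v=\pm v$, and the sign
is negative because \eqref{square} has no solution on $C$. Over $u_i$ the vector
$v$ is proportional to $u_i$, by Lemma \ref{sing}. Hence, for $h\in T$, the section
$h(x,v)$ of $\OO_{\tC}(3)$ vanishes over the nodes, and by adjunction it defines an
element of $H^0(\omega_{\tC})^-$. For $B\in\Sym^2T$ we have
\[
B(x,v)=\tr(A_B\adj A_Q)=d\Delta_Q(B)\quad\text{on }\tC .
\]
If this section is zero, then the sextic $d\Delta_Q(B)$ is a multiple of
$3\Delta(Q)=d\Delta_Q(Q)$, so $B\in\CC Q\cap\Sym^2T=0$. It follows that
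$T\to H^0(\omega_{\tC})^-$ is an isomorphism and that the multiplication map
$\Sym^2H^0(\omega_{\tC})^-\to H^0(\omega_C^{\otimes2})$ is injective. The latter is
the codifferential of the Prym map \cite[\S7]{B2}, so the Prym map is dominant.
\end{remark}

\end{document}
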